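# Mean convex flow with free boundary: a short proof via noncollapsing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Edelen, Haslhofer, Ivaki and Zhu on the size and structure of singularities of mean convex free boundary flow, in all dimensions and all ambient manifolds. For mean convex barriers, we prove Andrews' noncollapsing estimate by the maximum principle. It implies that the arrival time is $C^{1,1}$, and the theorems then follow from a Liouville lemma. For arbitrary barriers, we show that the singular set has $\sigma$-finite parabolic $n$-dimensional measure.

## 1. Introduction

Let $D$ be a smooth compact connected domain in a Riemannian manifold $(N^{n+1},g)$. Boundaries of subsets of $D$ are taken relative to $D$. Let $K\subset D$ be a smooth compact mean convex domain with free boundary. Thus $\partial K$ meets the barrier $\partial D$ orthogonally, has $H\ge 0$, and has no minimal component. Let $K_t$ be its free boundary level set flow, let $\mathcal K$ be the spacetime track, and put $\mathcal M=\{\mathcal H^n\llcorner\partial K_t\}$.

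The *singular set* consists of the points of $\partial\mathcal K\cap\{t>0\}$ that have no two-sided spacetime neighbourhood in which the flow is a smooth free boundary flow.

A *limit flow* $(\mathcal M',\mathcal K')$ is a limit of parabolic blow-ups at points $(x_i,t_i)\in\partial\mathcal K$ with $t_i\to t\in(0,\infty)$. The tracks converge in the Hausdorff sense and the measures converge weakly at each time. The limit lives in $\mathbb R^{n+1}$ or in a halfspace $\mathbb H$.

**Theorem** ([EHIZ, Theorems 1.1 and 1.2]).

**(A)** *The singular set has parabolic Hausdorff dimension at most $n-1$ if $D$ is mean convex, and at most $n$ for arbitrary $D$.*

**(B)** *Let $D$ be mean convex, and let $(\mathcal M',\mathcal K')$ be a limit flow with extinction time $T_{\rm ext}\le\infty$. Then:*

1. *$\mathcal M'$ has multiplicity one and support $\partial\mathcal K'$.*
2. *The flow is smooth for $t<T_{\rm ext}$.*
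3. *Every $K'_t$ is convex.*
4. *Either $\mathcal K'$ is a static halfspace or quarterspace, or it has $H>0$ and sweeps out all of $\mathbb R^{n+1}$ or $\mathbb H$.*
5. *The flow, reflected if it lives in $\mathbb H$, admits interior and exterior balls of radius $1/H$ at every boundary point.*
6. *If it is backwardly selfsimilar, it is a static multiplicity one plane, a round shrinking sphere, a round shrinking cylinder, or half of one of these.*

### Previous work

Without boundary, the theorem is due to White [W1, W2] and was completed for general ambient manifolds in [HH]. Haslhofer and Kleiner [HK1] gave a short Euclidean proof based on Andrews' noncollapsing estimate [An]. The bound on the Hessian of the arrival time appears in [CM2] as a consequence of that theory.

With boundary, the only proof I know is that of [EHIZ], whose authors report that they could not extend Andrews' argument. They use a triple approximation with mixed boundary conditions and the theory of free boundary Brakke flows. They then prove expanding hole, Bernstein, sheeting and isolation theorems, and conclude with stratification and the arguments of [W2].

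The recent surgery construction [Has] follows the same route and notes that Andrews' estimate is only available without boundary. There is a reflected two-point estimate for curves in convex planar domains [LZ]. The results of [BH] assume that the singularities are cylindrical.

### What is new

The proof below uses none of the machinery just listed and no result of [EHIZ]. Its new ingredients are:

- a one-parameter regularization with pure Neumann data (§2);
- a maximum principle proof of noncollapsing for mean convex barriers (§5);
- a direct passage from a Hessian bound to the structure theory (§6);
- a density argument for arbitrary barriers, which improves the bound $n$ in (A) to $\sigma$-finite parabolic $\mathcal H^n$-measure (§7).

The separate theorem of [EHIZ] on the limit $t\to\infty$ is not treated here.

### Results used

We use standard elliptic and parabolic regularity [LU, Li], the evolution equations of [Hu1], and the following facts.

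- The flow is smooth, with $H>0$, for small $t>0$ [St].
- The level set flow is a semigroup and agrees with smooth flows. It equals $\{f(\cdot,t)\ge0\}$ for every continuous viscosity solution $f$ of the Neumann level set equation with $\{f(\cdot,0)\ge0\}=K$ [GS].
- If a symmetric tensor $S\ge0$ solves $\nabla_tS=\Delta S+|A|^2S$ and has a null vector at some point, then near that point, at some earlier time, its kernel is a nonzero parallel distribution [Ham, §8].

Two facts about smooth flows without boundary in $\mathbb R^{n+1}$ are used only for (B5) and (B6).

- An ancient flow with interior and exterior balls of radius $\alpha/H$ everywhere, for some $\alpha>0$, has such balls of radius $1/H$ [HK2].
- A complete embedded self-shrinker with $H>0$ and polynomial volume growth is a round sphere or cylinder [Hu2], [CM1, Theorem 10.1].

## 2. Smooth approximation

Let $u(x)=\sup\{t:x\in K_t\}$ be the arrival time, with $u=0$ off $K$. After multiplying $g$ by a large constant, the flow is smooth with $H>0$ for $0<t<9$. On $\{0<u<9\}$ the function $u$ is smooth, has zero Neumann data, and solves
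$$\Delta u-\frac{\nabla^2u(\nabla u,\nabla u)}{|\nabla u|^2}=-1.\tag{2.1}$$
The theorem is clear for these times. So we fix an arbitrary $T\ge12$ and treat the times $6\le t\le T-4$. Constants $c,C>0$ and those in $O(\cdot)$ may depend on $D,K,T$, but not on the parameter $\varepsilon$ below.

**Charts.** Near $\partial D$ we use Fermi coordinates. In these, $x_1$ is the distance to $\partial D$ and $g=dx_1^2+g_{\alpha\beta}\,dx^\alpha dx^\beta$, with Greek indices $\geq 2$. We extend $g$ and the solutions evenly across the *mirror* $\{x_1=0\}$, and write $\bar x$ for the reflection of $x$.

The doubled metric is Lipschitz, and smooth on each side. A smooth function with zero Neumann data doubles to a $C^2$ function, so the second derivative test applies to it on the mirror too. Having scaled $g$ enough, we fix finitely many Fermi or interior charts, defined near $\bar B_3$, whose unit balls cover $D$.

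**The regularized problem.** Choose smooth positive nondecreasing functions $\zeta,\zeta_-,\zeta_+$ on $[0,\infty)$ that agree on $[0,1]$, are constant near $0$, and satisfy:

- $\zeta_\pm(s)=s$ on $[1,7]$;
- $\zeta_-'\le1$, and $\zeta_-$ is constant on $[8,\infty)$;
- $\zeta_+'\ge1$ on $[1,8]$, and $\zeta_+(8)>T+1$;
- $\zeta\ge\zeta_-$, and $\zeta=T$ on $[3/2,\infty)$.

Then $\psi=\zeta(u)$ is smooth on $D$, with zero Neumann data. Put $G(s)=e^{s-1/s}$ for $s>0$ and $G(s)=0$ otherwise, so that $G'\ge G$. We add a penalty term to the elliptic regularization of [ES, I] and solve on all of $D$:
$$Q_\varepsilon w:=\Delta w-\frac{\nabla^2w(\nabla w,\nabla w)}{\varepsilon^2+|\nabla w|^2}=-1+G\Big(\frac{w-\psi}{\varepsilon}\Big),\qquad \partial_1w=0\ \text{ on }\partial D.\tag{2.2}$$

**Lemma 2.1.** *For small $\varepsilon$, (2.2) has a smooth solution $w=w_\varepsilon$ with $|\nabla w|\le C$. The penalty term vanishes on $\{2<w<T\}$. Along a sequence $\varepsilon\to0$, the solutions converge uniformly to a function $v$ with $\{v\ge t\}=K_t$ for $2\le t\le T-1$.*

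*Proof. A priori bounds.* At a minimum of $w$ we have $G\ge1$, hence $w>\psi$. At a maximum of $w-\psi$ we have $G\le C$. Thus $0\le w\le\psi+C\varepsilon$.

Put $W=(\varepsilon^2+|\nabla w|^2)^{1/2}$, $P^{ij}=g^{ij}-w^iw^j/W^2$ and $L=P^{ij}\nabla_{ij}$. Differentiating (2.2) in the direction $\nabla w$ gives
$$W^2L\log W=P^{ij}w_{ik}w_j{}^k+\operatorname{Ric}(\nabla w,\nabla w)+\varepsilon^{-1}G'\,\langle\nabla w,\nabla w-\nabla\psi\rangle .$$
On $\partial D$ we have $\partial_1W^2=(\partial_1g^{\alpha\beta})w_\alpha w_\beta$, so
$$\partial_1\log W=O(1).\tag{2.3}$$
Let $\phi_0$ be a smooth function equal to a large multiple of $x_1$ near $\partial D$. By (2.3), for any constant $\rho$ the function $\log W-\rho w+\phi_0$ has its maximum in the interior. Where $W$ is large,
$$L(\log W-\rho w+\phi_0)\ge-C+\frac{G}{2\varepsilon}+\rho(1-G).$$
This is positive if $\rho>C$ and $2\varepsilon\rho<1$. So $W\le C$ at the maximum, and hence everywhere with a larger $C$.

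*Existence.* The same bounds hold with $s\psi$ in place of $\psi$, for $0\le s\le1$. For $s=0$ there is a constant solution. After division by $W$, the problem is a conormal problem in divergence form, so for fixed $\varepsilon$ the $C^1$ bound gives all higher bounds. The zeroth order coefficient $-G'/\varepsilon$ of the linearization is nonpositive, and it is negative at the minimum of $w$. So the linearization is invertible and the continuity method applies.

*The limit.* Let $\chi$ be a positive multiple of $\zeta_\pm$. By (2.1), on $\{u\le 8\}$,
$$Q_\varepsilon(\chi(u))=-\chi'+\frac{\varepsilon^2}{\varepsilon^2+\chi'^2|\nabla u|^2}\,O(\chi'+|\chi''|)=-\chi'+o(1).$$
The convergence is uniform, because $\chi''=0$ wherever $\chi'=0$.

Fix a small $\delta>0$ and let $\varepsilon\to0$. At a negative minimum of $w-(1-\delta)\zeta_-(u)$ the penalty vanishes. This gives $-1\ge-(1-\delta)-o(1)$, which is impossible. A positive maximum of $w-(1+\delta)\zeta_+(u)$ over $\{u\le8\}$ must lie in $\{1<u<8\}$. This gives $-1\le-(1+\delta)+o(1)$, which is also impossible.

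So every limit $v$ equals $u$ on $\{1\le u\le7\}$, is at most $1$ on $\{u\le 1\}$, and is at least $7$ on $K_7$. In particular, for small $\varepsilon$, $w>2$ implies $\psi=T$. Hence the penalty vanishes on $\{2<w<T\}$.

By stability, $v$ is a viscosity solution of (2.1), with the Neumann condition, on $\{2<v<T\}$. So $v(x)-t$, truncated to $[-\frac12,\frac12]$, solves the level set equation for $3\le t\le T-1$. Since $\{v\ge3\}=K_3$, the last claim follows. ∎

From now on $\varepsilon$ belongs to this sequence, and we work in $\{2<w<T\}\times\mathbb R$ and its double. Write points as $x=(x',z)$, and put
$$m=n+1,\qquad U=U_\varepsilon=w(x')-\varepsilon z,\qquad M_t=\{U=t\}.$$
Equation (2.2) says that $M_t$ is a smooth $m$-dimensional free boundary mean curvature flow, with
$$\nu=-H\nabla U,\qquad A=-H\,\nabla^2U|_{TM},\qquad H=1/W\ge c .$$

Let $P=g^{-1}-\nu\otimes\nu$ and $\Box=\partial_t-\Delta_{M_t}$. For an ambient function $f$ we have $\Box f=-P^{ij}\nabla_{ij}f$, so $\Box f\ge0$ at an interior maximum. With $\nu_k=\langle\nu,\partial_k\rangle$, the standard evolution equations give
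$$\begin{gathered}\Box w=1,\qquad \Box x^k=b^k:=P^{ij}\Gamma^k_{ij},\qquad \Box\nu_k=|A|^2\nu_k+O(1+|A|),\\ \Box H=(|A|^2+O(1))H,\qquad \Box A=|A|^2A+O(1+|A|).\end{gathered}\tag{2.4}$$
For tensors we use the metric-compatible time derivative.

If $|A|$ is bounded on a backward parabolic ball, each sheet is locally a graph solving a uniformly parabolic equation. It has zero Neumann data if it meets the mirror. So curvature bounds give bounds on all derivatives in a smaller ball. *Smooth convergence* will mean smooth convergence up to each side of the mirror.

## 3. The ratio $|A|/H$

The proof of the next estimate uses Edelen's idea of perturbing $A$ [Ed], and an improved Kato inequality and an additive constant as in [HH, EHIZ]. In our setting it is purely local. In this section $\nabla$ is the connection of $M_t$.

**Proposition 3.1.** *For any barrier, $|A|\le CH$ on $\{3\le w\le T-1\}$.*

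*Proof.* Work in one chart, and on the side $x_1\ge0$ if it is a Fermi chart. Let $U_{ij}$ denote coordinate derivatives, and set
$$\tilde A=-H\,U_{ij}\,dx^idx^j|_{TM}=A+\nu_k\Gamma^k_{ij}\,dx^idx^j|_{TM}.$$

*Evolution.* Each of the factors $\nu_k$, $\Gamma^k_{ij}$, $dx^i|_{TM}$ is bounded, has gradient $O(1+|A|)$, and has $\Box=O(1+|A|^2)$. For the last factor, use the Bochner formula $\Box\, dx^i=db^i+O(1+|A|^2)$. Hence
$$\Box\tilde A=|A|^2\tilde A+O(1+|A|^2).$$
By the Codazzi equation, $\nabla\tilde A$ is totally symmetric up to $O(1+|A|)$.

Suppose that $|\tilde A|/H$ is large. Since $H\ge c$, the norm $|\tilde A|$ is then large, and $E=\tilde A/|\tilde A|$ has $|\operatorname{tr}E|\le\frac12$. For a unit vector $e$,
$$\nabla_e|\tilde A|=\langle\nabla\tilde A,\operatorname{Sym}(e\otimes E)\rangle+O(|A|),\qquad|\operatorname{Sym}(e\otimes E)|^2=\tfrac13(1+2|Ee|^2).$$
The equality $|Ee|=1$ would force $E$ to have rank one and trace $\pm1$. By compactness, $|Ee|\le1-c$. Therefore $|\nabla\tilde A|^2\ge(1+c)|\nabla|\tilde A||^2-C|A|^2$, and
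$$\Box|\tilde A|\le|A|^2|\tilde A|+C_0|A|^2-c\,|\nabla|\tilde A||^2/|\tilde A| .$$
Put $f=|\tilde A|+C_0+4$. Where $f/H$ is large we have $2|A|\ge f$, so
$$\Box\log f\le|A|^2-f+(1-c)|\nabla\log f|^2.\tag{3.1}$$

*The mirror.* There $U_1=U_{1\alpha}=U_{1\alpha\beta}=0$ and $P^{1\alpha}=0$. Together with (2.3), this gives
$$\partial_1P^{11}=0,\qquad\partial_1P^{1\alpha}=O(|\tilde A|),\qquad\partial_1P^{\alpha\beta}=O(1).$$
Differentiating $P^{\alpha j}U_j=0$ gives $(\partial_1P^{\alpha\beta})U_\beta=0$, so the tensor $\partial_1P^{\alpha\beta}$ is tangent to $M_t$. Differentiating $P^{ij}(U_{ij}-\Gamma_{ij}^kU_k)=-1$ now yields $HU_{111}=O(1+|\tilde A|)$. Since $|\tilde A|^2/H^2=P^{ik}P^{jl}U_{ij}U_{kl}$, we get
$$\partial_1\frac{|\tilde A|^2}{H^2}=2(\partial_1P^{\alpha\beta})P^{jl}U_{\alpha j}U_{\beta l}+2U_{11}U_{111}=O\Big(\frac{|\tilde A|+|\tilde A|^2}{H^2}\Big).$$
Thus $\partial_1\log(f/H)=O(1)$ where $|\tilde A|\ge1$.

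*Maximum principle.* On $\{|x'|<2,\ 2<w<T\}$, put
$$\eta=(4-|x'|^2)(w-2)(T-w),\qquad F=\log(f/H)+2\log\eta+kx_1 .$$
Suppose that $\max F$ is large. Then $f/H$ is large at the maximum. For a large fixed $k$ this point is off the mirror, since $\partial_1F>0$ there. So at this point $\nabla\log f=\nabla\log H+O(1/\eta)$, and (2.4) and (3.1) give
$$0\le\Box F\le-f+(1-c)|\nabla\log f|^2-|\nabla\log H|^2+C\eta^{-2}\le-f+C\eta^{-2}.$$
Thus $f\eta^2\le C$ at the maximum. Since $H\ge c$, we conclude that $F\le C$. ∎

## 4. Blow-up tools

The barrier is still arbitrary. A *rescaled sequence* is a sequence
$$U_i(x)=r_i^{-2}\big(U_{\varepsilon_i}(p_i+r_ix)-t_i\big),\qquad M^i_t=\{U_i=t\},$$
in a doubled chart. Here $r_i,\varepsilon_i\to0$, $t_i\in\mathbb R$, and $p_i\to p\in D\times\{0\}$ with $3<u(p)<T-1$. The rescaled metrics converge to the Euclidean metric $g(p)$, with Christoffel symbols $O(r_i)$. We need three classical tools.

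**Spheres.** For a fixed closed ball $B=\bar B_R(y)$ and large $i$,
$$U_i(x)\ge\min_BU_i+\frac{R^2-|x-y|^2}{4m}\qquad(x\in B).\tag{4.1}$$
Indeed, $\Box(U_i+|x-y|^2/4m)=\frac12+o(1)>0$, so this function has no interior minimum.

**Calibration.** The field $\nu$ is continuous across the mirror, and $\operatorname{div}\nu=H$. For Lipschitz $\varphi\ge0$ with compact support, the divergence theorem gives
$$\int_{M_t}\varphi+\int_{\{U<t\}}\varphi H\le\int_{\{U<t\}}|\nabla\varphi|.\tag{4.2}$$
Take $\varphi$ to be a cutoff function and use the coarea formula. On small balls this yields the scale-invariant bounds
$$|M_t\cap B_r|\le Cr^m,\qquad\int_{\mathbb R}\int_{M_t\cap B_r}H^2\,dt=\int_{B_r}H\le Cr^m.\tag{4.3}$$

**Monotonicity** [Hu2]. Let $X=(x_0,t_0)$ and $\tau=t_0-t\in(0,1]$. Let $\Phi$ be the Gaussian $(4\pi\tau)^{-m/2}e^{-|x-x_0|^2/4\tau}$, formed with $g(x_0)$ and cut off at a fixed small radius. Put $\Theta(X,\tau)=\int_{M_t}\Phi$. Then
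$$\partial_\tau\Theta\ge\int_{M_t}\Big(H-\frac{\langle x-x_0,\nu\rangle}{2\tau}\Big)^2\Phi-C\tau^{-1/2}.\tag{4.4}$$
To check this, follow Huisken's computation. The boundary terms from the two sides of the mirror cancel, and the cutoff contributes $O(1)$. The remaining error is the integral of
$$\Phi_t+P^{ij}\nabla_{ij}\Phi+(\partial_\nu\Phi)^2/\Phi .$$
This vanishes for a constant metric. For our Lipschitz metric it is $O(|x-x_0|/\tau+|x-x_0|^3/\tau^2)\Phi$, whose integral is $O(\tau^{-1/2})$ by (4.3).

Along a rescaled sequence the constant in (4.4) tends to zero. The Gaussian tails are uniformly small by (4.3).

The next lemma follows [W3] and [HK1]. For a closed halfspace $\Pi$, we write $\{U_i\ge t\}\to\Pi$ if eventually $U_i>t$ on each compact subset of the interior of $\Pi$ and $U_i<t$ on each compact subset of its complement.

**Lemma 4.1.** *If $\{U_i\ge-1\}\to\Pi$, then $M^i_t\to\partial\Pi$ smoothly with multiplicity one, locally uniformly in $t>-1$.*

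*Proof.* Let $\mu$ be a weak limit of the area measures of $M^i_{-1}$. It is supported in $\partial\Pi$, and (4.2) gives $\int\varphi\,d\mu\le\int_{\Pi^c}|\nabla\varphi|$. Replace $\varphi$ by $(1-\operatorname{dist}(\cdot,\Pi)/\delta)_+\,\varphi$ and let $\delta\to0$. This gives $\mu\le\mathcal H^m\llcorner\partial\Pi$. By (4.4), all Gaussian ratios centred in a compact subset of $\{t>-1\}$, at scales reaching back at most to time $-1$, are at most $1+o(1)$.

Suppose that $|A|$ were unbounded on such a compact set. Point selection and rescaling would give a smooth ancient Euclidean flow with $|A|=1$ at the origin and all Gaussian ratios there at most $1$. By the equality case of monotonicity it would be selfsimilar about a smooth point, hence flat. So $|A|$ is locally bounded.

By (4.1) with large balls, $U_i\to\infty$ in the interior of $\Pi$. Hence $M^i_t\to\partial\Pi$ as sets. The curvature bound makes the convergence smooth, and the density bound allows only one sheet. ∎

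**Corollary 4.2.** *Let $3<u(x_0)<T-1$. Suppose that, for some $r_i\to0$, the functions $u_i=r_i^{-2}(u(x_0+r_i\,\cdot)-u(x_0))$ tend locally uniformly to $+\infty$ and $-\infty$ on the two sides of a hyperplane through $0$. Then, in a fixed neighbourhood of $((x_0,0),u(x_0))$ and for all small $\varepsilon$, the flow $M_t$ is a single graph with uniformly bounded derivatives. In particular, $(x_0,u(x_0))$ is a regular point.*

*Proof.* Otherwise, for each $i$ there are arbitrarily small $\varepsilon$ for which the flow, rescaled by $r_i$, is not a single graph of $C^2$ norm at most $1$ in the unit cylinder for $|t|\le\frac12$. Choose such $\varepsilon_i$ so small that $U_i-u_i\to0$ locally uniformly. This contradicts Lemma 4.1.

As $\varepsilon\to0$, the graphs converge smoothly to a graph bounding $K_t\times\mathbb R$. If $x_0\in\partial D$, symmetry forces the hyperplane to be perpendicular to the mirror, and the limit satisfies the Neumann condition. ∎

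## 5. Noncollapsing and the Hessian bound

In §§5–6 the barrier is mean convex.

**Proposition 5.1.** *In each doubled chart, if $|x'|\le2$, $4\le w(x)\le T-2$ and $U(y)=U(x)$, then*
$$|U_k(x)(y-x)^k|\le C|y-x|^2.\tag{5.1}$$

*Proof.* Lengths and angles of coordinate vectors are measured with $g(x)$. Put
$$\xi=y-x,\qquad d=|\xi|,\qquad a=|\nu_k(x)\xi^k|,\qquad\kappa=2a/d^2 .$$
Then $\kappa$ is Andrews' two-point function [An], and (5.1) says that $\kappa\le CH(x)$. We localize using $|A|\le CH$, in the spirit of Brendle and Naff [BN].

**Step 1: setup.** The estimate holds where $w(x)=4$, by Corollary 4.2 at the points of the smooth hypersurface $\{u=4\}$. Since $|\nabla U|\le C$, it is trivial for $|y-x|\ge c$, and a change of chart only changes its constant.

Suppose that it holds where $w(x)=t_0$, with $4\le t_0\le T-2$. Put
$$\eta=4-|x'|^2-k_0(w-t_0),$$
with $k_0\ge4$ fixed so large that $\Box\eta\le-1$. Consider
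$$F(x,y)=\log\frac\kappa H+\frac{k_1}H+k_2x_1+k_3\log\eta .$$
All terms except $\kappa$ are evaluated at $x$. The domain is given by $U(x)=U(y)$, $w(x)\ge t_0$, $\eta(x)>0$, and $x_1\ge0$ in a Fermi chart. The constants $k_1,k_2,k_3$ will be chosen in this order.

An upper bound for $F$ gives (5.1) for $|x'|\le1$ and $t_0\le w\le t_0+1/k_0$. Since the unit balls cover $D$, finitely many such steps prove the proposition.

So suppose that $\sup F$ exceeds both its supremum on $\{w=t_0\}$ and a large constant. Near the supremum, $\delta:=H/\kappa$ is then as small as we like. So are $1/\kappa\le C\delta$ and $d\le2/\kappa$. As $y\to x$ we have $\limsup\kappa\le|\tilde A|\le CH$. Using translation invariance in $z$, we see that the supremum is attained at a pair $x\ne y$ on some $M_t$, with $w(x)>t_0$.

Let $\mathcal B$ be the open $g(x)$-ball of radius $1/\kappa$ that is tangent to $M_t$ at $x$ and has $y$ on its boundary. Since $y$ maximizes $\kappa(x,\cdot)$, this ball misses the doubled hypersurface $M_t$.

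**Step 2: the mirror.** Suppose that $x_1=0$. By symmetry we may assume $\xi^1\ge0$. Move $x$ in the direction $\partial_1\in T_xM_t$, keeping $y$ fixed. We have $\kappa/H=2|U_k\xi^k|/d^2$ and $\partial_1(U_k\xi^k)=U_{11}\xi^1$, with $|U_{11}|\le|\tilde A|/H\le C$. Therefore
$$\partial_1\log\frac\kappa H\ge(\kappa-CH)\frac{\xi^1}a-C\ge-C .$$
By (2.3), $\partial_1F>0$ once $k_2$ is large in terms of $k_1$. This is impossible at a maximum, so $x_1>0$.

Suppose next that $y_1<0$, and let $o$ be the centre of $\mathcal B$. Reflection in the mirror is a $g(x)$-isometry. Thus $\bar x\notin\mathcal B$ gives $o_1\ge0$, and $\bar y\notin\mathcal B$ gives $o_1\le0$. Hence $\bar x\in\partial\mathcal B$, and we may replace $y$ by $\bar x$.

So either $x$ and $y$ lie on the same closed side of the mirror, or $y=\bar x$.

**Step 3: evolution of $\kappa$.** Let $\omega=\xi/d$, let $e_i$ be an orthonormal basis of $T_xM_t$, and put
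$$\omega_i=\langle\omega,e_i\rangle,\qquad s=\Big(\sum\omega_i^2\Big)^{1/2},\qquad q=s/d .$$
From $(a/d)^2+s^2=1$ and $a=\kappa d^2/2$ we get
$$\frac da\le1+\frac{2q}\kappa,\qquad\frac{Hsd}a=2\delta q,\qquad\frac{Hs^2}a=2\delta q^2.\tag{5.2}$$

The ball $\mathcal B$ is tangent to $M_t$ at both points, so reflection in $\omega^\perp$ maps $T_xM_t$ to $T_yM_t$. Since $g(y)=g(x)+O(d)$, there is a $g(y)$-orthonormal basis
$$f_i=e_i-2\omega_i\omega+O(d)$$
of $T_yM_t$. Let $D_i$ be the derivative on $M_t\times M_t$ in the direction $(e_i,f_i)$. Extend $\Box$ to two-point functions as $\partial_t-\sum_iD^2_{ii}$, where $D^2$ is the Hessian of the product. On functions of $x$ alone or of $y$ alone, this is the old operator.

At the maximum, $D_iF=0$ and $\Box F\ge0$. This also holds, with one-sided derivatives, if $y$ lies on the mirror. Indeed $F$ is $C^1$ on the double, so its full differential vanishes.

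Assume first that $x$ and $y$ lie on the same side. The sine of the angle between the two tangent planes is $2sa/d=2aq$, so $P(y)-P(x)=O(d+aq)$. By (2.4) and $1+|A|\le CH$,
$$\begin{aligned}D_i\xi&=-2\omega_i\omega+O(d),&\Box\xi&=b(y)-b(x)=O(d+aq),\\D_i\nu_k&=\langle Ae_i,\partial_k\rangle+O(1),&\Box\nu_k&=|A|^2\nu_k+O(H).\end{aligned}$$
Apply the product rule to $a=\pm\nu_k\xi^k$, noting that $\langle Ae_i,\omega\rangle=O(Hs)$. This gives
$$D_ia=-2\omega_i\frac ad+O(Hsd+d),\qquad\Box a=|A|^2a+O(Hd+aq+Hs^2+s).$$
Divide by $a$ using (5.2), and treat $d^2=g_{kl}(x)\xi^k\xi^l$ in the same way:
$$\begin{aligned}\frac{D_ia}a&=-\frac{2\omega_i}d+O(1+\delta q),&\frac{\Box a}a&=|A|^2+O(H+q+\delta q^2),\\\frac{D_id^2}{d^2}&=-\frac{4\omega_i}d+O(1),&\frac{\Box d^2}{d^2}&=-8q^2+O(1+q).\end{aligned}$$
Since $\Box\log h=\Box h/h+\sum(D_ih/h)^2$, we obtain
$$\Box\log\kappa=|A|^2+(4+8-16)q^2+O(H+q+\delta q^2).$$
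For small $\delta$ it follows that
$$\Box\log\kappa\le|A|^2-3q^2+C_1H,\qquad|D_i\log\kappa|\le C(1+q).\tag{5.3}$$
These constants do not depend on $k_1,k_2,k_3$.

Now let $y=\bar x$, so that $\omega=-\partial_1$ and $d=2x_1$. The only change is that $\Box\xi=2b^1(x)\,\omega$. This contributes $2b^1/d-4b^1/d=-2b^1/d$ to $\Box\log\kappa$. The ambient Hessian of the distance function $x_1$ annihilates $\partial_1$, and the component of $\nu$ orthogonal to $\partial_1$ has length $s$. Hence
$$b^1=-\Delta x_1+\nabla^2x_1(\nu,\nu)=H_{\partial D}+O(d+s^2).$$
Since $H_{\partial D}\ge0$, the contribution is at most $C(1+q)$, and (5.3) still holds. *This is the only use of the mean convexity of the barrier.*

**Step 4: conclusion.** By (2.4) and $|A|^2\ge H^2/m$,
$$\Box\log H\ge|A|^2+|\nabla^M\log H|^2-C,\qquad\Box(1/H)\le-H/m+C .$$
Take $k_1=mC_1$, and then $k_2$ as in Step 2. The equations $D_iF=0$ give
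$$k_3|\nabla^M\log\eta|\le C\big(1+q+|\nabla^M\log H|\big).$$
Also $\Box\log\eta\le-\frac14+|\nabla^M\log\eta|^2$. Altogether,
$$0\le\Box F\le-3q^2-|\nabla^M\log H|^2+C-\frac{k_3}4+\frac C{k_3}\big(1+q^2+|\nabla^M\log H|^2\big),$$
with $C$ independent of $k_3$. This is false for large $k_3$. ∎

**Proposition 5.2.** *We have $|\nabla^2U|\le C$ on $\{5\le w\le T-3\}$.*

*Proof.* We use the halfspace argument of [HK1]. Suppose that $h_i=|\nabla^2U_{\varepsilon_i}(p_i)|^{-1/3}\to0$. Rescale at $p_i$ by $r_i=h_i/H(p_i)\to0$, so that $U_i(0)=0$ and $H(0)=h_i$. The Hessian and (5.1) are invariant under this scaling.

By (5.1), each point of $M^i_t$ has interior and exterior balls of radius $c/H$. So if $H\to0$ along a bounded sequence of points of $M^i_t$, then a subsequence of $\{U_i\ge t\}$ converges to a halfspace. In particular, we may assume that $\{U_i\ge0\}\to\{x\cdot e\le0\}$ for a unit vector $e$.

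We now find such points at time $-1$. Fix $R$, and let $y_i$ be the point of $M^i_{-1}$ nearest to $-Re$. By (4.1) and $U_i(0)=0$, this point exists and $|y_i+Re|^2\le R^2+5m$. Since $y_i\cdot e\ge-o(1)$, it follows that $|y_i|^2\le6m$. Comparison with the touching ball gives $H(y_i)\le m/R+o(1)$. Letting $R\to\infty$ slowly, we see that a subsequence of $\{U_i\ge-1\}$ converges to a halfspace.

By Lemma 4.1, $A$, $\nabla^MH$ and $\partial_tH$ tend to zero at the origin. Now $\nabla^2U|_{TM}=-A/H$, $\nabla^2U(\nu,\cdot)=-d(1/H)$ and $\partial_tH=-H\partial_\nu H$. So at the origin,
$$h_i^{-3}=|\nabla^2U_i|\le\frac{|A|}H+\frac{2|\nabla^MH|}{H^2}+\frac{|\partial_tH|}{H^3}=o(h_i^{-3}),$$
a contradiction. ∎

Thus the doubled arrival time $u$ is $C^{1,1}$ on $\{5<u<T-3\}$, and $w_\varepsilon\to u$ in $C^1_{\rm loc}$. Near a point with $\nabla u\ne0$ the flows $M_t$ have bounded curvature, so they converge smoothly to $\partial K_t\times\mathbb R$. Hence *every singular point is a critical point of $u$.*

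## 6. Proof of the theorem for mean convex barriers

For $\Lambda<\infty$, let $\mathcal E=\mathcal E_\Lambda$ be the class of functions $v:\mathbb R^{n+1}\to\mathbb R$ such that:

- $\nabla v$ is $\Lambda$-Lipschitz;
- $v$ is a smooth solution of (2.1) where $\nabla v\ne0$;
- $v$ satisfies (4.1) on every ball.

This class is invariant under translations, addition of constants, and the scalings $r^{-2}v(r\,\cdot)$. It is closed under $C^1_{\rm loc}$ limits. The convergence is smooth where the limit has nonzero gradient, since the level sets there have bounded curvature.

Inequality (4.1) gives a Hopf lemma:

$(*)$ *If $v\in\mathcal E$ attains its minimum over a closed ball at $p$, then $p$ lies on the boundary of the ball and $\nabla v(p)\ne0$.*

**Lemma 6.1.** *Let $v\in\mathcal E$. Every set $\{v\ge t\}$ is convex. Every critical point of $v$ is a global maximum. The critical set lies in an $(n-1)$-plane.*

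*Proof.* **(a) $A\ge0$ at noncritical points.** This is White's argument [W2]. Let $\lambda_1\le\dots\le\lambda_n$ be the principal curvatures of the level sets. Let $\gamma\le\Lambda$ be the supremum of $-\lambda_1/H$ over all $v\in\mathcal E$ and all noncritical points. We may normalize the point to be $0$, with $v(0)=0$ and $|\nabla v(0)|=1$. By compactness the supremum is attained.

Suppose that $\gamma>0$. The strong maximum principle, applied to $A+\gamma Hg\ge0$, gives a nonzero parallel kernel. The sectional curvature of a plane spanned by a kernel vector and a vector orthogonal to the kernel then vanishes. So $\lambda_1\lambda_n=0$ by the Gauss equation. This contradicts $\lambda_1=-\gamma H<0<\lambda_n$.

**(b) Convexity.** Suppose that $v$ is smaller at some point of a segment than at both endpoints. Let $\Omega$ be the solid of revolution about the segment with radius $\delta(1+s^2)$, where $s$ is arclength. For small $\delta$, the minimum of $v$ over $\Omega$ is attained at a point $p$ off the two end discs. By $(*)$, $p$ lies on the lateral boundary and $\nabla v(p)\ne0$. Since $\Omega\subset\{v\ge v(p)\}$, we get $\lambda_1(p)<0$, contradicting (a).

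**(c) Critical points are maxima.** Suppose that $\nabla v(0)=0$ and $v(0)=0<\sup v$. The closed tangent cone $\mathcal C$ of the convex set $\{v\ge0\}$ at $0$ has nonempty interior. By $(*)$ it is not the whole space.

Let $v'\in\mathcal E$ be a limit of $r^{-2}v(r\,\cdot)$ as $r\to0$. Then $\nabla v'(0)=0$ and $\{v'>0\}\subset\mathcal C\subset\{v'\ge0\}$. Choose a ball in $\mathcal C$ that touches $\partial\mathcal C$ at a point $p$. By $(*)$, $\nabla v'(p)\ne0$. So $p\ne0$, and near $p$ the level set $\{v'=0\}$ is a smooth piece of the cone $\partial\mathcal C$.

On this piece $H$ is positive and homogeneous of degree $-1$, and $Ae=0$ for the radial unit vector $e$. By (a), $A(e,e)$ has a minimum in time at $t=0$. Hence, at $p$,
$$0=\partial_tA(e,e)=\nabla^2H(e,e)-H|Ae|^2=2H/|p|^2>0,$$
a contradiction.

**(d) The critical set.** By (b) and (c) it is convex. Suppose that its dimension is at least $n$. Blowing up at a relative interior point gives $v'\in\mathcal E$ with $v'\le0$ and $v'=0$ on a hyperplane. For $t<0$ the convex set $\{v'\ge t\}$ contains this hyperplane, so its boundary is flat. But $v'$ is nonconstant by $(*)$, and $H=1/|\nabla v'|>0$ at its noncritical points. This is a contradiction. ∎

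Now consider a blow-up sequence
$$u_i=r_i^{-2}\big(u(x_i+r_i\,\cdot)-u(x_i)\big),\qquad 6\le u(x_i)\le T-4,$$
in a doubled chart. The Hessians are uniformly bounded. After passing to a subsequence, the mirror escapes to infinity or converges to a hyperplane $\partial\mathbb H$, and one of two cases occurs.

*Case 1: $|\nabla u_i(0)|\to\infty$.* Then $u_i/|\nabla u_i(0)|$ converges in $C^1_{\rm loc}$ to a nonzero linear function. If $\partial\mathbb H$ is present, this function is even across it. So the limit flow is a static halfspace or quarterspace with multiplicity one.

*Case 2: $u_i\to v$ in $C^1_{\rm loc}$.* Where $\nabla v\ne0$, the convergence is smooth. There $v$ is a $C^2$ solution of the Euclidean equation, so it is smooth across the mirror as well. Moreover $v$ is a limit of a rescaled sequence $U_i$, so it satisfies (4.1). Thus $v\in\mathcal E$.

**Proof of (A).** Let $Z$ be the set of critical points of $u$ in $\{6\le u\le T-4\}$. Blow-ups at points of $Z$ fall under Case 2, and limits of critical points are critical. So Lemma 6.1 and compactness give the following statement. For each small $\delta>0$ there is $r_0>0$ such that, for all $x\in Z$ and $r\le r_0$, the set $Z\cap B_r(x)$ is covered by $C_n\delta^{1-n}$ balls of radius $\delta r$ centred in $Z$.

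Iterating this covering gives
$$\dim Z\le n-1+\frac{\log C_n}{\log(1/\delta)}.$$
Letting $\delta\to0$, we get $\dim Z\le n-1$. On $Z$ we have $|u(x)-u(y)|\le C\operatorname{dist}(x,y)^2$. So $x\mapsto(x,u(x))$ is Lipschitz from $Z$ into parabolic spacetime, and (A) follows. ∎

Since $\mathcal H^n(Z)=0$, the bound (4.3) and smooth convergence off $Z$ also give
$$\mathcal H^n(\partial K_t\cap B_r)\le Cr^n.\tag{6.1}$$

**Proof of (B).** In Case 1 all assertions are clear. In Case 2, the reflected limit flow is $K'_t=\{v\ge t\}$, with $T_{\rm ext}=\sup v$. By $(*)$, $\partial K'_t=\{v=t\}$. Lemma 6.1 gives (B2) and (B3). Since $H=1/|\nabla v|$ and $v$ is finite everywhere, (B4) holds.

For $t<T_{\rm ext}$ the level sets converge smoothly with multiplicity one. For $t>T_{\rm ext}$ they disappear. For $t=T_{\rm ext}$ they converge into an $(n-1)$-plane, so their measures tend to zero by (6.1) and a covering. Noncritical points are dense by $(*)$, so the support of $\mathcal M'$ is the whole graph of $v$. This proves (B1).

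If $v(x)=v(y)$, Taylor's formula gives $|\nabla v(x)\cdot(y-x)|\le\frac\Lambda2|y-x|^2$. So the smooth ancient flow $\{K'_t\}_{t<T_{\rm ext}}$ has interior and exterior balls of radius $1/(\Lambda H)$, and [HK2] gives (B5).

Finally, suppose that the flow is backwardly selfsimilar. If it lives in $\mathbb H$, then $\mathbb H$ is the union of its negative time slices. So $\mathbb H$ is dilation invariant, and the reflected flow is selfsimilar too. Thus $\partial K'_{-1}$ is a smooth convex self-shrinker with $H>0$, hence a round sphere or cylinder. This proves (B6). ∎

## 7. Arbitrary barriers

This section uses only §§2–4. Call a rescaled sequence *static* if
$$\int_{-R}^R\int_{M^i_t\cap B_R}H^2\,dt\to0\qquad\text{for every }R .$$

**Lemma 7.1.** *A static sequence has a subsequence with the following properties.*

1. *The area measures of $M^i_t$ converge, locally uniformly in $t$, to a measure $\mu$ independent of $t$.*
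2. *$\Sigma=\operatorname{spt}\mu$ is Lebesgue null, and $|U_i|\to\infty$ locally uniformly off $\Sigma$.*
3. *$\Sigma$ is a union of hyperplanes. If moreover $\int_{-2}^{-1}\int_{M^i_t\cap B_R}\langle x,\nu\rangle^2\,dt\to0$ for every $R$, then $\Sigma$ is a union of hyperplanes through $0$.*

*Proof.* (1) This follows from (4.3), the Cauchy–Schwarz inequality, and
$$\Big|\frac d{dt}\int_{M_t}\varphi\Big|\le\int_{M_t}\big(|\varphi|H^2+|\nabla\varphi|H\big).$$

(2) Suppose that $x_i\to x$ and $U_i(x_i)$ is bounded. Every $x\in\Sigma$ arises in this way. By (4.4), all Gaussian integrals of $\mu$ centred at $x$ are at least $1$. This is impossible if $\mu(B_r(x))=o(r^m)$ as $r\to0$. The latter holds off $\Sigma$, and also at Lebesgue almost every $x$.

(3) By Proposition 3.1 there are times $s_i\in[-2,-1]$ with $\int_{M^i_{s_i}\cap B_R}|A|^2\to0$ for every $R$. As in the theory of curvature varifolds [Hut], push the area measure of $M^i_{s_i}$ forward by $x\mapsto(x,\nu(x))$. Let $V$ be a weak limit.

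For a constant vector $e$, apply the divergence theorem on $M^i_{s_i}$ to $\varphi(x,\nu)e$. The mirror terms cancel, and the terms containing $A$ or Christoffel symbols tend to zero. We obtain
$$\int\partial_x\varphi\cdot\big(e-(e\cdot\nu)\nu\big)\,dV=0\qquad(\varphi\in C^1_c).$$
So $V$ is invariant under the maps $(x,\nu)\mapsto(x+e-(e\cdot\nu)\nu,\ \nu)$. Thus $(x,\nu)\in\operatorname{spt}V$ implies $x+\nu^\perp\subset\Sigma$, and $\operatorname{spt}V$ projects onto $\Sigma$. Under the additional hypothesis we can choose $s_i$ so that $x\cdot\nu=0$ on $\operatorname{spt}V$. ∎

Let $\sigma_\varepsilon$ be the push-forward of the measure $H\,dx$ on $\{3\le w\le T-1\}\subset D$ under $x\mapsto(x,w(x))$. The masses are bounded by (4.3), so a subsequence converges to a finite measure $\sigma$ on spacetime. Let $B(X,r)$ denote the closed two-sided parabolic ball. By the Vitali covering lemma, the set of $X$ with
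$$\limsup_{r\to0}r^{-n}\sigma(B(X,r))>0$$
has $\sigma$-finite parabolic $\mathcal H^n$-measure. (A similar density is used in [Ec].) So the following proposition completes the proof of the theorem.

**Proposition 7.2.** *Let $X=(x_0,u(x_0))$ with $6\le u(x_0)\le T-4$. If $\sigma(B(X,r))=o(r^n)$, then $X$ is regular.*

*Proof.* Translate so that $X=(0,0)$.

**Step 1: blow-ups at $X$ are static cones.** By (4.3) and (4.4), the functions $\tau\mapsto\Theta_\varepsilon(X,\tau)+C\sqrt\tau$ are monotone and uniformly bounded. Along a subsequence of $\varepsilon$ they converge pointwise to a monotone function, which has a limit as $\tau\to0$.

Given any $r_i\to0$, put $u_i=r_i^{-2}u(r_i\,\cdot)$. We can then choose $\varepsilon_i$ so small that the rescaled sequence $U_i$ at $X$ has these properties:

- $U_i-u_i\to0$ locally uniformly;
- $U_i$ is static, by the density hypothesis and the coarea formula;
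- $\Theta_{\varepsilon_i}(X,2r_i^2)-\Theta_{\varepsilon_i}(X,r_i^2)\to0$.

By (4.4), the last two properties give the additional hypothesis of Lemma 7.1(3). So, along a subsequence, $\Sigma$ is a union of hyperplanes through $0$. It contains $0$ because $U_i(0)\to0$. The components of its complement are open cones. After passing to a further subsequence, $U_i\to+\infty$ or $U_i\to-\infty$ on each of them.

**Step 2: choice of scales.** Let $\ell(r)=\max_{\bar B_r}u$. In Step 1, for every $t$ the hypersurfaces $M^i_t$ contain points tending to $0$. Since $r_i$ was arbitrary, $\ell(r)/r^2\to\infty$ as $r\to0$. A bound $\ell(r)-\ell(r/2)\le Cr^2$ for all small $r$ would sum to $\ell(r)\le C'r^2$. So we can choose $r_i\to0$ with
$$r_i^{-2}\big(\ell(r_i)-\ell(r_i/2)\big)\to\infty .$$
Apply Step 1 with these scales. For all $t$ in an interval $I_i\subset(0,\infty)$ with $|I_i|\to\infty$, the hypersurface $M^i_t$ meets $\bar B_1$ and misses $B_{1/2}$.

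Let $R_i\to\infty$ slowly. By (4.3), $I_i$ contains an interval $[t_i-R_i,t_i+R_i]$ over which
$$\int\!\!\int_{M_t^i\cap B_{R_i}}H^2\,dt\le \frac{CR_i^{m+1}}{|I_i|}\to0 .$$
So $U_i-t_i$ is static too. By Lemma 7.1, its limit support meets $\bar B_1$, misses $B_{1/2}$, and contains a hyperplane $E$. Thus $0\notin E$, and every point of $E$ is a limit of points where $U_i>0$.

**Step 3: the cone is a halfspace.** Let $\Pi=\{sx:s>0,\ x\in E\}$, which is an open halfspace. Every component of $\Sigma^c$ that meets $\Pi$ also meets $E$, so $U_i\to+\infty$ on it. As $\Sigma$ is null, the volume of $\{U_i<0\}$ tends to zero locally in $\Pi$. By (4.2), $\mu(\Pi)=0$. Since $\Sigma$ is a nonempty union of hyperplanes through $0$, it follows that $\Sigma=\partial\Pi$.

On the other side of $\Sigma$ we must have $U_i\to-\infty$, since otherwise (4.2) would give $\mu=0$. So $u_i$ satisfies the hypothesis of Corollary 4.2, and $X$ is regular. ∎
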